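\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb,mathrsfs,enumerate,esint}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator*{\essosc}{ess\,osc}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}^{s,G}_{\mathrm{loc}}}
\newcommand{\Tail}{\mathrm{Tail}_g}
\newcommand{\dd}{\,\mathrm{d}}

\title[Superharmonic functions without doubling]{Supersolutions and superharmonic functions for nonlocal operators without the doubling condition}
\author{Claude}
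\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider nonlocal operators with measurable kernels whose nonlinearity is given by a Young function with lower index $p>1$ and no upper growth bound. We prove that superharmonic functions are exactly the lower semicontinuously regularized functions whose truncations are supersolutions. We also establish an optimal weak Harnack inequality, H\"older and Harnack estimates, and two-sided Wolff potential estimates, with constants that depend on the Young function only through $p$. The condition on the lower index is shown to be necessary for the weak Harnack inequality.
\end{abstract}

\maketitle

\section{Introduction}

The potential theory of nonlinear nonlocal operators rests on two classes of functions: supersolutions, defined by an integral inequality, and superharmonic functions, defined by comparison. For operators of fractional $p$-Laplacian type, the relation between these classes is due to Korvenp\"a\"a--Kuusi--Palatucci~\cite{KKP17}, Harnack inequalities to Di Castro--Kuusi--Palatucci~\cite{DCKP14}, and Wolff potential estimates to Kuusi--Mingione--Sire~\cite{KMS15}. Kim--Lee~\cite{KL} carried the theory over to a Young function $G$ with derivative $g$, and Kim--Lee--Lee~\cite{KLL} added Wolff potential estimates and the Wiener criterion in that setting.

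Both \cite{KL} and \cite{KLL} assume $pG(t)\le tg(t)\le qG(t)$ with $1<p\le q<\infty$. The second inequality is the doubling, or $\Delta_2$, condition. It is also assumed in the regularity theory of Byun--Kim--Ok~\cite{BKO23}, Chaker--Kim--Weidner~\cite{CKW22,CKW23}, Fang--Zhang~\cite{FZ} and Schleef~\cite{Sch26}, and in the recent local potential theory of Chlebicka--Kim--Li--Zhang~\cite{CKLZ26}. The nonlocal results known to us without it concern function spaces and existence, as in Salort--Vivas~\cite{SV}. The purpose of this paper is to show that the upper bound can be discarded altogether.

Let $s\in(0,1)$, let $g:\R\to\R$ be odd, continuous and strictly increasing, and put $G(t)=\int_0^tg$. Our only growth assumption is
\begin{equation}\label{eq-p}
pG(t)\le tg(t)\quad\text{for all }t\in\R\text{ and some }p>1.
\end{equation}
It allows $G(t)=e^{t^2}-1$ and faster growth. It also allows functions that alternate between long stretches of growth $t^p$ and arbitrarily abrupt increases, so the results do not reduce to a Morrey-type embedding. We study
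\begin{equation*}
\mathcal{L}u(x)=2\,\mathrm{p.v.}\int_{\Rn}g(D^su)\frac{k(x,y)}{|x-y|^{n+s}}\dd y,\qquad D^su=\frac{u(x)-u(y)}{|x-y|^s},
\end{equation*}
where $k$ is measurable and symmetric with $\Lambda^{-1}\le k\le\Lambda$. We write
\begin{equation*}
\dd\nu=\frac{k(x,y)}{|x-y|^n}\dd y\dd x,\qquad \E(u,w)=\iint_{\Rn\times\Rn}g(D^su)D^sw\dd\nu .
\end{equation*}
The spaces in the next two definitions are introduced in Section~\ref{sec-prelim}. If $G$ is doubling, the definitions agree with those of \cite{KL}. Throughout, $\Omega\subset\Rn$ is open.

\begin{definition}\label{def-super}
A measurable, a.e.\ finite function $u$ on $\Rn$ is a \emph{supersolution} in $\Omega$ if $u\in\W(\Omega)$, $u_-\in L^g_s(\Rn)$, and $\E(u,\varphi)\ge0$ for all $0\le\varphi\in C_c^\infty(\Omega)$. It is a \emph{subsolution} if $-u$ is a supersolution, and a \emph{solution} if it is both.
\end{definition}

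\begin{definition}\label{def-sh}
A measurable, a.e.\ finite function $u:\Rn\to[-\infty,\infty]$ is \emph{superharmonic} in $\Omega$ if
\begin{enumerate}[(i)]
\item $u_-\in L^g_s(\Rn)$, and $u$ is lower semicontinuous and $u>-\infty$ in $\Omega$;
\item $u\ge v$ in $D$ whenever $D\Subset\Omega$ is open, $v\in C(\overline D)$ is a solution in $D$ with $v_+\in L^\infty(\Rn)$, and $u\ge v$ on $\partial D$ and a.e.\ in $\Rn\setminus D$.
\end{enumerate}
\end{definition}

Our main result is Theorem~\ref{thm-relation}. Under \eqref{eq-p} alone, a regularized supersolution is superharmonic, and a superharmonic function that is locally bounded or has locally finite energy is a supersolution. Moreover, superharmonic functions are characterized by their truncations. The first two statements are \cite[Theorem~6.1]{KL} when $G$ is doubling. The proof of the second one in \cite{KL} needs in addition that $g(t)/t^{q-1}$ be non-increasing, an assumption that is kept in \cite{KLL}. We remove both restrictions.

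The second result, Theorem~\ref{thm-WHI}, is the optimal weak Harnack inequality for each such $g$. For a supersolution $u\ge0$ in $B_1$ with $m=\essinf_{B_{1/2}}u$, it reads
\begin{equation*}
\left|\left\{x\in B_{1/2}:u(x)>C\int_r^1\rho^sg^{-1}\left(\frac{g(Cm)}{\rho^{n-s}}\right)\frac{\mathrm d\rho}{\rho}\right\}\right|\le|B_r|,\qquad 0<r\le\tfrac12,
\end{equation*}
where a tail term is added to $m$ if $u$ changes sign outside $B_1$. In particular, $g(u/C)$ lies in weak $L^{n/(n-sp)}$ when $sp<n$. This is the endpoint of the range $\delta<n/(n-sp)$ in \cite[Theorem~3.2]{KL}. By Theorem~\ref{thm-optimal}, the bound is attained up to constants for every $g$, and a weak Harnack inequality can hold only if \eqref{eq-p} holds for some $p>1$. Estimates of this form were recently proved by Liu--Tian~\cite{LT26} for $p$-growth and kernels of nearly critical order. They also use truncation energies, and obstacle problems for sharpness. For doubling $G$, one could alternatively approach the endpoint through \cite{KLL} and the rearrangement estimates of Borowski--Chlebicka--Miasojedow~\cite{BCM}.

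We further obtain the H\"older estimate (Theorem~\ref{thm-Holder}), the Harnack inequality (Corollary~\ref{cor-Harnack}), and the two-sided Wolff potential estimates of \cite{KLL} (Theorem~\ref{thm-Wolff}) under \eqref{eq-p} alone. The constants depend on $G$ only through $p$. They are therefore independent of $q$ in the doubling case, and uniform over $G(t)=|t|^P$ with $P\ge p$. We do not treat rough boundaries, and the constants are not uniform as $s\nearrow1$.

The usual iterations fail here because they put the gradients of shrinking cut-off functions inside $G$. We avoid this in two ways. For lower bounds we test with $(\phi-u)_+$, where $\phi$ runs through vertical translates of one barrier. Such barriers, and the use of the long-range interaction between level sets, go back to Caffarelli--Chan--Vasseur~\cite{CCV11}; see also Cozzi~\cite{Coz17}. For upper bounds we run an iteration in the spirit of Kilpel\"ainen--Mal\'y~\cite{KM94} on a flux, so that the cut-off functions stay outside $g$. The key step is Lemma~\ref{lem-level}, which bounds this flux by a small multiple of the truncation energy. It is a nonlocal relative of the estimates of Boccardo--Gallou\"et~\cite{BG89}; see Alberico--Chlebicka--Cianchi--Zatorska-Goldstein~\cite{ACCZ} for local Dirichlet problems without doubling. The use of obstacle problems to approximate and to localize follows Heinonen--Kilpel\"ainen--Martio~\cite{HKM06} and \cite{KKP17,KL}. No result from these papers is used in the proofs.

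\section{Preliminaries}\label{sec-prelim}

Unless other parameters are indicated, $c$ and $C$ depend only on $n,s,p,\Lambda$, and on $\tau$ where it appears. We write $E^2=E\times E$, $E^c=\Rn\setminus E$, and $u_*(x)=\lim_{r\to0}\essinf_{B_r(x)}u$. Given a ball $B_R=B_R(x_0)$, we put $r_j=2^{-j}R$ and $B^j=B_{r_j}(x_0)$. The map $u\mapsto R^{-s}u(x_0+R\,\cdot)$ changes the kernel but not $g$ or $\Lambda$, so we may always rescale to $B_1=B_1(0)$.

\subsection{Growth function}

Monotonicity of $g$ and convexity of $G$ give, for $a,b\in\R$ and $\varepsilon>0$,
\begin{equation}\label{eq-young}
|g(a)b|\le\varepsilon g(a)a+g(b/\varepsilon)b,\qquad |g(a)b|\le g(a)a+G(b),\qquad G(a)\le g(a)a\le G(2a).
\end{equation}
Also $g(a+b)\le g(2a)+g(2b)$ for $a,b\ge0$. By \eqref{eq-p}, $G(t)/t^p$ is non-decreasing for $t>0$. Hence $\lambda tg(\lambda t)\ge(\lambda/2)^pG(2t)\ge(\lambda/2)^ptg(t)$ for $\lambda\ge2$. It follows that
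\begin{equation}\label{eq-growth}
\lambda g(t)\le g(C\lambda^{1/(p-1)}t),\qquad g^{-1}(\lambda t)\le C\lambda^{1/(p-1)}g^{-1}(t)\qquad(\lambda\ge1,\ t\ge0).
\end{equation}
Thus constants can be moved into the argument of $g$, though not out of it. We use this without further mention.

\subsection{Function spaces}

The class $\W(\Omega)$ consists of the measurable, a.e.\ finite functions $u$ with $\iint_{D^2}g(D^su)D^su\dd\nu<\infty$ for all open $D\Subset\Omega$. It contains the locally Lipschitz functions. The \emph{tail space} $L^g_s(\Rn)$ consists of the measurable functions $f$ with
\begin{equation*}
\int_{\Rn}g\left(\frac{\lambda|f(x)|}{(1+|x|)^s}\right)\frac{\mathrm dx}{(1+|x|)^{n+s}}<\infty\quad\text{for every }\lambda>0.
\end{equation*}
It is a vector space containing $L^\infty(\Rn)$. As in \cite{KL}, we set
\begin{equation*}
\Tail(f;x_0,R)=R^sg^{-1}\left(R^s\int_{B_R(x_0)^c}g\left(\frac{|f(x)|}{|x-x_0|^s}\right)\frac{\mathrm dx}{|x-x_0|^{n+s}}\right).
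\end{equation*}
Numerical factors in front of $f$ cannot be taken out of the tail, so we keep track of them.

\begin{lemma}\label{lem-tail}
Let $j\ge0$. Suppose that $0\le f\le b_i$ a.e.\ in $B^i$ for $0\le i<j$, and that $0\le f\le b+|h|$ a.e.\ outside $B^0$, where $b_i,b\ge0$. Then
\begin{equation*}
\Tail(8f;x_0,r_j)\le C\sum_{i<j}2^{-s(j-i)}b_i+C2^{-sj}\big(b+\Tail(16h;x_0,R)\big).
\end{equation*}
\end{lemma}

\begin{proof}
Splitting $(B^j)^c$ into the annuli $B^i\setminus B^{i+1}$ and $(B^0)^c$, we get
\begin{equation*}
g\left(\frac{\Tail(8f;x_0,r_j)}{r_j^s}\right)\le C\sum_{i<j}2^{-s(j-i)}g\left(\frac{16b_i}{r_i^s}\right)+Cg\left(\frac{16b}{R^s}\right)+g\left(\frac{\Tail(16h;x_0,R)}{R^s}\right).
\end{equation*}
The right-hand side is at most $C$ times the largest value of $g$ occurring in it. Now apply $g^{-1}$.
\end{proof}

\begin{lemma}\label{lem-L1}
If $u\in\W(\Omega)$, then $g(\lambda|u|)\in L^1_{\mathrm{loc}}(\Omega)$ for every $\lambda>0$.
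\end{lemma}

\begin{proof}
Let $K\subset\Omega$ be compact. Choose $r$ such that $2\lambda r^s\le1$ and the $r$-neighborhood $K_r$ of $K$ satisfies $K_r\Subset\Omega$. Choose $N\ge1$ with $|\{|u|>N\}\cap K_r|\le|B_r|/2$. If $x\in K$ and $|u(x)|\ge2N$, then $|D^su(x,y)|\ge\lambda|u(x)|$ for at least half of the points $y\in B_r(x)$. Hence $\lambda\int_{K\cap\{|u|\ge2N\}}g(\lambda|u|)\dd x\le C\iint_{K_r^2}g(D^su)D^su\dd\nu$.
\end{proof}

\subsection{Supersolutions and test functions}

Let $\mathcal T(\Omega)$ be the vector space of bounded measurable functions $w$ that vanish a.e.\ outside a compact subset of $\Omega$ and satisfy $\iint G(\varepsilon D^sw)\dd\nu<\infty$ for some $\varepsilon>0$. For a bounded, compactly supported $w$, the last condition holds by convexity if $|D^sw|\le C\sum_i|D^su_i|$ on $\Omega^2$ for finitely many $u_i\in\W(\Omega)$. The next lemma shows that Definition~\ref{def-super} makes sense. Its last part is a modular approximation of the kind introduced by Gossez~\cite{Gos82}.

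\begin{lemma}\label{lem-test}
Let $u\in\W(\Omega)$, $u_-\in L^g_s(\Rn)$ and $0\le w\in\mathcal T(\Omega)$. Then $(g(D^su)D^sw)_+\in L^1(\nu)$. If $u\in L^g_s(\Rn)$, or if $u$ is a supersolution in $\Omega$, then $g(D^su)D^sw\in L^1(\nu)$. In the latter case $\E(u,w)\ge0$.
\end{lemma}

\begin{proof}
Take an open set $D\Subset\Omega$ and a compact neighborhood $K\subset D$ of the support of $w$. On $D^2$ we have
\begin{equation}\label{eq-near}
\varepsilon|g(D^su)D^sw|\le g(D^su)D^su+G(\varepsilon D^sw).
\end{equation}
By symmetry it remains to consider $K\times D^c$. There $|x-y|\ge c(1+|y|)$ and
\begin{equation}\label{eq-far}
g(D^su)\le g\left(\frac{2u_+(x)}{|x-y|^s}\right)+g\left(\frac{2u_-(y)}{|x-y|^s}\right).
\end{equation}
So $g(D^su)_+|x-y|^{-s}$ is $\nu$-integrable on $K\times D^c$ by Lemma~\ref{lem-L1}. The same holds for $g(D^su)_-|x-y|^{-s}$ if $u_+\in L^g_s(\Rn)$. It also holds if $u$ is a supersolution, as one sees by testing with a nonnegative $\varphi\in C_c^\infty(D)$ that equals $1$ on $K$.

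Let $u$ be a supersolution and let $w_j=w*\rho_j$ be mollifications, supported in $K$ and converging to $w$ a.e. Put $Z=G(\varepsilon D^sw)|x-y|^{-n}\in L^1(\R^{2n})$. By Jensen's inequality,
\begin{equation*}
G(\varepsilon D^sw_j)|x-y|^{-n}\le\int Z(x-z,y-z)\rho_j(z)\dd z,
\end{equation*}
and the right-hand side converges to $Z$ in $L^1(\R^{2n})$. By \eqref{eq-near} for $w_j$ and the generalized dominated convergence theorem, $0\le\E(u,w_j)\to\E(u,w)$.
\end{proof}

\section{Local estimates}\label{sec-local}

This section contains the following two results, together with the lemmas on which the rest of the paper is built. For doubling $G$ the two theorems are due to \cite{BKO23,CKW22,CKW23}.

\begin{theorem}\label{thm-bdd}
A subsolution in $\Omega$ is locally essentially bounded from above in $\Omega$.
\end{theorem}

\begin{theorem}\label{thm-Holder}
There are $\alpha\in(0,1)$ and $C$ such that every solution $u$ in $B_R=B_R(x_0)$ satisfies
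\begin{equation*}
\essosc_{B_r}u\le C\left(\frac rR\right)^\alpha\left(\|u\|_{L^\infty(B_R)}+\Tail(16u;x_0,R)\right),\qquad 0<r\le R.
\end{equation*}
\end{theorem}

We shall twice use the following fact. If $x\in B_1$ and $\rho\le1/2$, then $B_1\cap B_{4\rho}(x)$ contains $B_{2\rho}((1-2\rho)x)$. Therefore
\begin{equation}\label{eq-geom}
|(B_1\cap B_{4\rho}(x))\setminus A|\ge|B_\rho|\quad\text{whenever }|A|\le|B_\rho|.
\end{equation}

\subsection{Caccioppoli estimates}

Let $\mathscr S$ be the set of non-decreasing Lipschitz functions $\Theta:\R\to[0,1]$ that vanish on $(-\infty,0]$.

\begin{lemma}\label{lem-Cacc1}
Let $u$ be a subsolution or a supersolution in $B_R$. Let $f=(u-\ell)_+$ with $\ell\in\R$, let $\Theta\in\mathscr S$, and let $\eta\in C_c^\infty(B_R)$ with $0\le\eta\le1$. Then
\begin{equation}\label{eq-Cacc1}
\iint_{\{\eta=1\}^2}g(D^sf)D^s\Theta(f)\dd\nu\le\E(u,\eta)_++2\iint g(D^sf)_+(D^s\eta)_-\dd\nu.
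\end{equation}
\end{lemma}

\begin{proof}
Put $w=\eta\Theta(f)\in\mathcal T(B_R)$. We have $\E(u,w)\le0$ for a subsolution. For a supersolution, $\E(u,w)\le\E(u,\eta)$ because $\eta-w\ge0$. Suppose $u(x)>u(y)$. Then $D^su\ge D^sf\ge0$, and $D^su=D^sf$ if $\Theta(f(y))>0$. Since $D^sw=\eta(x)D^s\Theta(f)+\Theta(f(y))D^s\eta$, we obtain
\begin{equation*}
g(D^su)D^sw\ge\eta(x)g(D^sf)D^s\Theta(f)-g(D^sf)(D^s\eta)_-.
\end{equation*}
Integrate over $\{u(x)>u(y)\}$ and use symmetry.
\end{proof}

For the second estimate, fix $\tau\in(0,1)$ and put $\tau'=(1+\tau)/2$ and $\kappa=4/(1-\tau)$. Thus $\kappa=8$ for $\tau=1/2$. Fix $\eta\in C_c^\infty(B_{\tau'})$ with $0\le\eta\le1$ and $\eta=1$ on $B_\tau$. Note that
\begin{equation}\label{eq-kappa}
2|x-y|^{-s}\le\kappa|y|^{-s}\le\kappa\quad\text{for }x\in B_{\tau'},\ y\notin B_1.
\end{equation}
We say that $u$ is \emph{admissible at level $t>0$} in $B_R=B_R(x_0)$ if $u\in\W(B_R)$, $u_-\in L^g_s(\Rn)$, $u\ge0$ a.e.\ in $B_R$, $\Tail(\kappa u_-;x_0,R)\le t$, and
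\begin{equation}\label{eq-H}
\E\big(u,(\phi-u)_+\mathbf 1_{B_R}\big)\ge0
\end{equation}
for every smooth $\phi\le2t$ such that $\phi_+$ has compact support in $B_R$. By Lemma~\ref{lem-test}, supersolutions satisfy \eqref{eq-H}.

\begin{lemma}\label{lem-Cacc2}
Let $u$ be admissible at level $t$ in $B_1$. For $\ell\ge0$ put $w_\ell=(2t\eta-\ell-u)_+\mathbf 1_{B_1}$ and $A_\ell=\{w_\ell>0\}$. There is a constant $C_0\ge1$ such that
\begin{equation}\label{eq-Cacc2}
\iint_{B_1^2}|g(D^su)D^sw_\ell|\dd\nu\le C_0\,t\,g(C_0t)\,|A_\ell|.
\end{equation}
\end{lemma}

\begin{proof}
On $B_1^2$ write $a=D^su$ and $b=2tD^s\eta$. Then $D^sw_\ell=\theta(b-a)$ with $\theta=\theta(x,y)\in[0,1]$, and $D^sw_\ell=0$ unless $x\in A_\ell$ or $y\in A_\ell$. If $|a|>|b|$, then $g(a)D^sw_\ell\le0$. Otherwise $|g(a)D^sw_\ell|\le2g(b)b$. In both cases
\begin{equation*}
|g(a)D^sw_\ell|\le-g(a)D^sw_\ell+4g(b)b\,\big(\mathbf 1_{A_\ell}(x)+\mathbf 1_{A_\ell}(y)\big).
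\end{equation*}
Since $|b|\le Ct|x-y|^{1-s}$, the last term contributes at most $Ctg(Ct)|A_\ell|$. By \eqref{eq-H},
\begin{equation*}
-\iint_{B_1^2}g(a)D^sw_\ell\dd\nu\le2\iint_{A_\ell\times B_1^c}g(D^su)\frac{w_\ell(x)}{|x-y|^s}\dd\nu.
\end{equation*}
On $A_\ell\subset B_{\tau'}$ both $u$ and $w_\ell$ are at most $2t$. By \eqref{eq-far}, \eqref{eq-kappa} and the bound on the tail, the right-hand side is at most $Ctg(Ct)|A_\ell|$ as well.
\end{proof}

\subsection{Level sets}

For $v\ge0$ on $B_R$ we define the \emph{truncation energy} and the \emph{flux}
\begin{align*}
\M(v;B_R)&=R^{s-n}\sup_{\Theta\in\mathscr S}\iint_{B_R^2}g(D^sv)D^s\Theta(v)\dd\nu,\\
\F(v;B_R)&=R^{s-n-1}\iint_{B_R^2}g(|D^sv|)|x-y|^{1-s}\dd\nu.
\end{align*}
Both are invariant under the scaling of Section~\ref{sec-prelim}.

\begin{lemma}\label{lem-level}
There is $C_1=C_1(n,s,\Lambda)\ge1$ with the following property. Let $N>0$, $\ell\ge0$ and $\delta\in(0,1/2]$. Suppose that $v\ge0$ satisfies $\M(v;B_R)\le N$ and $|\{v>\ell\}\cap B_R|\le|B_{\delta R}|$. Put
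\begin{equation*}
\rho_j=2^{-j}\delta,\qquad\lambda_j=g^{-1}(C_1N\rho_j^{s-n}),\qquad\ell_j=\ell+\sum_{i<j}(4\rho_iR)^s\lambda_i.
\end{equation*}
Then
\begin{equation}\label{eq-level}
|\{v>\ell_j\}\cap B_R|\le|B_{\rho_jR}|\quad\text{for all }j\ge0,
\end{equation}
and, with $C$ independent of $\delta$,
\begin{equation}\label{eq-flux}
\F(v;B_R)+\fint_{B_R}g\left(\frac{v}{C_1(\delta R)^s}\right)\dd x\le C\delta^sN+Cg\left(\frac{\ell}{(\delta R)^s}\right).
\end{equation}
\end{lemma}

\begin{proof}
Let $B_R=B_1$, and take all level sets inside $B_1$. Assume \eqref{eq-level} for some $j$, and let $\Theta\in\mathscr S$ rise linearly from $0$ to $1$ on $[\ell_j,\ell_{j+1}]$. If $v(x)>\ell_{j+1}$, $v(y)\le\ell_j$ and $|x-y|<4\rho_j$, then $D^sv\ge\lambda_j$ and $D^s\Theta(v)\ge(4\rho_j)^{-s}$. By \eqref{eq-geom},
\begin{equation*}
N\ge c\rho_j^{-s}g(\lambda_j)|\{v>\ell_{j+1}\}|=cC_1N\rho_j^{-n}|\{v>\ell_{j+1}\}|.
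\end{equation*}
This gives \eqref{eq-level} for $j+1$ if $C_1$ is large.

Let $\ell_\infty=\lim\ell_j\le\infty$. By \eqref{eq-level}, $v<\ell_\infty$ a.e. Define a non-decreasing function $\lambda$ on $[0,\ell_\infty)$ by
\begin{equation*}
\lambda=\ell\delta^{-s}\ \text{ on }[0,\ell],\qquad\lambda=\max\{\lambda_j,\ell\delta^{-s}\}\ \text{ on }(\ell_j,\ell_{j+1}].
\end{equation*}
By \eqref{eq-level},
\begin{equation}\label{eq-lambda}
\int_{B_1}g(\lambda(v))\dd x\le|B_1|g(\ell\delta^{-s})+\sum_j|B_{\rho_j}|g(\lambda_j)\le Cg(\ell\delta^{-s})+C\delta^sN.
\end{equation}
Moreover, $\int_0^{\ell_\infty}\mathrm d\sigma/\lambda(\sigma)\le\delta^s+\sum_j(4\rho_j)^s\le C_1\delta^s$ if $C_1$ is large. Hence
\begin{equation*}
\Theta(t)=\frac1{C_1\delta^s}\int_0^{t_+\wedge\ell_\infty}\frac{\mathrm d\sigma}{\lambda(\sigma)}
\end{equation*}
belongs to $\mathscr S$. Since $\lambda$ is non-decreasing, $v\le C_1\delta^s\lambda(v)$, so \eqref{eq-lambda} bounds the second term in \eqref{eq-flux}.

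For the first term let $v(x)>v(y)$. Either $D^sv\le\lambda(v(x))$, or $C_1\delta^sD^s\Theta(v)\ge D^sv/\lambda(v(x))>1$. Thus
\begin{equation*}
g(D^sv)|x-y|^{1-s}\le g(\lambda(v(x)))|x-y|^{1-s}+2C_1\delta^sg(D^sv)D^s\Theta(v).
\end{equation*}
Integrating and using \eqref{eq-lambda} proves \eqref{eq-flux}.
\end{proof}

\subsection{Local boundedness}

We include a measure in the next lemma for later use.

\begin{lemma}\label{lem-iter}
There is $\delta_0=\delta_0(n,s,\Lambda)\in(0,1/2]$ with the following property. Let $\mu\ge0$ be a finite measure on $B_R=B_R(x_0)$. Suppose that $u$ satisfies \eqref{eq-Cacc1} for all levels and all $\Theta,\eta$, with $\int\eta\dd\mu$ in place of $\E(u,\eta)_+$. Let $\ell\in\R$, $f=(u-\ell)_+$ and $N>0$ satisfy
\begin{gather}
|\{f>0\}\cap B_R|\le|B_{\delta_0R/2}|,\qquad\F(f;B_R)+\fint_{B_R}g(8f/R^s)\dd x\le N,\label{eq-U1}\\
R^s\int_{B_R^c}g\left(\frac{f(x)}{|x-y|^s}\right)\frac{\mathrm dx}{|x-y|^{n+s}}\le N\quad\text{for all }y\in B_{3R/4}.\label{eq-U2}
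\end{gather}
Put $\mu_i=r_i^{s-n}\mu(B^i)$ and
\begin{equation*}
\bar\ell=\ell+CR^sg^{-1}(N)+C\sum_{i\ge0}r_i^sg^{-1}(\mu_i).
\end{equation*}
Then $|\{u>\bar\ell\}\cap B^j|\le|B^j|/2$ for all $j\ge1$.
\end{lemma}

\begin{proof}
Write $\delta=\delta_0$ and assume $8C_1\delta^s\le1$. For a constant $K\ge1$ to be chosen, let
\begin{equation*}
N_j=K\max\{N,\mu_0,\dots,\mu_{j-1}\},\qquad\ell_0=\ell_1=\ell,\qquad\ell_{j+1}=\ell_j+(4\delta r_j)^sg^{-1}(C_1N_j\delta^{s-n})\quad(j\ge1),
\end{equation*}
and $f_j=(u-\ell_j)_+$. We claim that for all $j\ge1$,
\begin{equation}\label{eq-ind}
|\{f_j>0\}\cap B^j|\le|B_{\delta r_j}|\quad\text{and}\quad\M(f_j;B^j)\le N_j.
\end{equation}
Suppose this holds for the indices $1\le i<j$. The first inequality follows from \eqref{eq-U1} if $j=1$. If $j\ge2$, it follows from the first step of \eqref{eq-level}, applied to $f_{j-1}$ in $B^{j-1}$ with initial level $0$. By \eqref{eq-flux} and \eqref{eq-U1}, we also have
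\begin{equation}\label{eq-prev}
\F(f_i;B^i)+\fint_{B^i}g(8f_i/r_i^s)\dd x\le N+C\delta^sN_j\quad\text{for }0\le i<j.
\end{equation}

Apply \eqref{eq-Cacc1} to $f_j$ with $\eta\in C_c^\infty(\frac32B^j)$, $\eta=1$ on $B^j$ and $|\nabla\eta|\le C/r_j$, and multiply by $r_j^{s-n}$. The measure contributes at most $C\mu_{j-1}$. In the double integral on the right we have $y\in\frac32B^j$, and we split according to the position of $x$.
\begin{enumerate}[(a)]
\item The region $x\in B^{j-1}$ contributes at most $C\F(f_{j-1};B^{j-1})$, because $|D^sf_j|\le|D^sf_{j-1}|$.
\item If $x\in B^i\setminus B^{i+1}$ with $0\le i\le j-2$, then $|x-y|\ge r_i/8$. This region contributes at most $C2^{-s(j-i)}\fint_{B^i}g(8f_i/r_i^s)\dd x$.
\item The region $x\notin B^0$ contributes at most $CN$ by \eqref{eq-U2}.
\end{enumerate}
With \eqref{eq-prev} we obtain $\M(f_j;B^j)\le C\mu_{j-1}+CN+C\delta^sN_j$, where $C$ is independent of $\delta$ and $K$. This is at most $N_j$ if $C\delta^s\le1/2$ and $K\ge4C$, which proves \eqref{eq-ind}. Finally,
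\begin{equation*}
\sup_j\ell_j-\ell\le C\sum_{j\ge1}r_j^s\Big(g^{-1}(N)+\sum_{i<j}g^{-1}(\mu_i)\Big)\le CR^sg^{-1}(N)+C\sum_{i\ge0}r_i^sg^{-1}(\mu_i).\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-bdd}]
Let $K\subset\Omega$ be compact, and let its $R$-neighborhood satisfy $K_R\Subset\Omega$. Choose $\ell\ge0$ with $|\{u>\ell\}\cap K_R|\le|B_{\delta_0R/2}|$. By \eqref{eq-young} with $b=|x-y|^{1-s}$, and because $u_+\in L^g_s(\Rn)$, conditions \eqref{eq-U1} and \eqref{eq-U2} hold with a single $N$ for all $x_0\in K$. Lemmas~\ref{lem-Cacc1} and~\ref{lem-iter} with $\mu=0$ give $u(x_0)\le\ell+CR^sg^{-1}(N)$ at every Lebesgue point $x_0\in K$.
\end{proof}

\subsection{H\"older regularity}

\begin{lemma}[Growth lemma]\label{lem-growth}
For every $\delta\in(0,1)$ there is $H(\delta)\ge4$, depending also on $n,s,p,\Lambda,\tau$, with the following property. If $u$ is admissible at level $t$ in $B_R$, then
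\begin{equation*}
u\ge t\ \text{ a.e.\ in }B_{\tau R}\qquad\text{or}\qquad|\{u>H(\delta)t\}\cap B_R|\le|B_{\delta R}|.
\end{equation*}
\end{lemma}

\begin{proof}
Let $B_R=B_1$ and use the notation of Lemma~\ref{lem-Cacc2}. We first show that there is a constant $K$ such that, for $\ell\ge0$, $\rho\le1/2$ and $h=Kt\rho^s$,
\begin{equation}\label{eq-DG}
|A_\ell|\le|B_\rho|\quad\Longrightarrow\quad|A_{\ell+h}|\le|B_{\rho/2}|.
\end{equation}
Let $x\in A_{\ell+h}$ and $y\in(B_1\cap B_{4\rho}(x))\setminus A_\ell$. Then $D^sw_\ell\ge Kt/4$ and
\begin{equation*}
u(y)-u(x)\ge h-2t|\eta(x)-\eta(y)|\ge(K-C)t\rho^s.
\end{equation*}
So $|D^su|\ge C_0t$ for large $K$. By \eqref{eq-geom} and \eqref{eq-Cacc2}, $cKtg(C_0t)|A_{\ell+h}|\le C_0tg(C_0t)|A_\ell|$. This gives \eqref{eq-DG} for large $K$.

Fix $\rho_0\le1/2$ with $K\sum_{j\ge0}(2^{-j}\rho_0)^s\le1/2$. If $|A_{t/2}|\le|B_{\rho_0}|$, then iterating \eqref{eq-DG} gives $|A_t|=0$, that is, $u\ge t$ a.e.\ in $B_\tau$.

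Suppose instead that $|A_{t/2}|>|B_{\rho_0}|$, and let $H\ge4$. For $x\in A_{t/2}$ and $y\in B_1$ with $u(y)>Ht$, we have $|D^su|\ge Ht/4$ and $D^sw_0\ge t/4$. Thus \eqref{eq-Cacc2} with $\ell=0$ yields
\begin{equation*}
|\{u>Ht\}\cap B_1|\le C\,\frac{g(C_0t)}{g(Ht/4)}.
\end{equation*}
By \eqref{eq-growth}, this is at most $|B_\delta|$ when $H$ is large, uniformly in $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-Holder}]
Take $\tau=1/2$ and $\varepsilon=1/(4H(1/4))$. Let $\omega_j=2^{-\alpha j}\omega_0$, where $\alpha\le s$ and $K\ge2$ will be chosen, and $\omega_0$ is any positive number with
\begin{equation*}
\omega_0\ge K\big(\|u\|_{L^\infty(B^0)}+\Tail(16u;x_0,R)\big).
\end{equation*}
We may assume that the right-hand side is finite. It suffices to construct nested intervals $I_j=[a_j,a_j+\omega_j]$ with $u\in I_j$ a.e.\ in $B^j$. Start with $a_0=-\omega_0/2$, and suppose that $I_0,\dots,I_j$ are given.

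Let $\tilde u$ be either $u-a_j$ or $a_j+\omega_j-u$. Since the intervals are nested, $\tilde u_-\le\omega_i-\omega_j$ in $B^i$ for $i\le j$. Since $I_j$ meets $[-\|u\|_{L^\infty(B^0)},\|u\|_{L^\infty(B^0)}]$, we also have $\tilde u_-\le\|u\|_{L^\infty(B^0)}+|u|$ outside $B^0$. By Lemma~\ref{lem-tail},
\begin{equation*}
\Tail(8\tilde u_-;x_0,r_j)\le C\omega_j\Big(\sum_{i\ge1}2^{-si}(2^{\alpha i}-1)+K^{-1}\Big)\le\varepsilon\omega_j
\end{equation*}
if $\alpha$ is small and $K$ is large. So both choices of $\tilde u$ are admissible at level $\varepsilon\omega_j$ in $B^j$. For one of them, $\tilde u\ge\omega_j/2$ on at least half of $B^j$. Lemma~\ref{lem-growth} with $\delta=1/4$ then gives $\tilde u\ge\varepsilon\omega_j$ a.e.\ in $B^{j+1}$. If in addition $2^{-\alpha}\ge1-\varepsilon$, we can choose $I_{j+1}\subset I_j$ as required.
\end{proof}

\section{The obstacle problem}\label{sec-obstacle}

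Let $B\Subset U$ be concentric balls. Let $\vartheta\in L^g_s(\Rn)$ be bounded from above in $\Rn$ and Lipschitz in $U$. Let $\psi$ be a bounded measurable function on $B$ with $\psi\le\vartheta$. We denote by $\mathcal A$ the convex set of functions $z$ that are bounded in $U$, equal $\vartheta$ a.e.\ outside $B$, and satisfy $\iint_{U^2}G(D^sz)\dd\nu<\infty$. Without doubling, $\mathcal A$ need not be an affine space, so the admissible variations require some care.

\subsection{Solvability of the obstacle problem}

\begin{theorem}\label{thm-obstacle}
There is $v\in\mathcal A\cap\W(U)$ with $\psi\le v\le\sup\vartheta$ a.e.\ in $B$ such that
\begin{equation}\label{eq-VI}
\E(v,z+\zeta-v)\ge0
\end{equation}
whenever $z\in\mathcal A$, $\zeta\in C_c^\infty(B)$ and $z+\zeta\ge\psi$ a.e.\ in $B$. In particular, $v$ is a supersolution in $B$.
\end{theorem}

\begin{proof}
We minimize the convex functional
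\begin{equation*}
J(z)=\iint_{U^2}G(D^sz)\dd\nu+2\iint_{B\times U^c}\big(G(D^sz)-G(D^s\vartheta)\big)\dd\nu
\end{equation*}
over $\mathcal K=\{z\in\mathcal A:z\ge\psi\text{ a.e.\ in }B\}$, which contains $\vartheta$. Since $\vartheta\in L^g_s(\Rn)$, the second integrand has an integrable majorant that depends only on a bound for $z$ in $B$. Truncation at $\sup\vartheta$ does not increase $J$, so there is a minimizing sequence with $\psi\le z_j\le\sup\vartheta$ in $B$. By Mazur's lemma in $L^2(B)$, suitable convex combinations form a minimizing sequence that converges a.e. The limit $v$ is a minimizer by Fatou's lemma and dominated convergence.

Let $z\in\mathcal K$. As $\theta\searrow0$, the difference quotients $\theta^{-1}(G(D^sv+\theta D^s(z-v))-G(D^sv))$ decrease to $g(D^sv)D^s(z-v)$, and they are at most $G(D^sz)$. Monotone convergence on $U^2$ and dominated convergence on $B\times U^c$ show that $\E(v,z-v)$ converges absolutely and is nonnegative. By \eqref{eq-young},
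\begin{equation*}
\tfrac12g(D^sv)D^sv\le g(D^sv)D^s(v-\vartheta)+g(2D^s\vartheta)D^s\vartheta,
\end{equation*}
so the choice $z=\vartheta$ gives $v\in\W(U)$. By Lemma~\ref{lem-test}, $\E(v,\cdot)$ is then a linear functional on $\mathcal T(U)$.

Now let $z$ and $\zeta$ be as in the statement, and let $\theta\in(0,1)$. The function
\begin{equation*}
(1-\theta)(z+\zeta)+\theta\vartheta=(1-\theta)z+\theta\big(\vartheta+\tfrac{1-\theta}{\theta}\zeta\big)
\end{equation*}
lies above $\psi$ by the first expression, and belongs to $\mathcal A$ by the second. Therefore $(1-\theta)\E(v,z+\zeta-v)+\theta\E(v,\vartheta-v)\ge0$. Let $\theta\to0$.
\end{proof}

We record the two variations that will be needed.

\begin{lemma}\label{lem-var}
Let $v$ be given by Theorem~\ref{thm-obstacle}.
\begin{enumerate}[(i)]
\item Let $D\subset U$ be open and let $\phi\in\W(D)$ satisfy $\phi\ge\psi$ a.e.\ in $D\cap B$. If $w=(v-\phi)_+\mathbf 1_D$ vanishes a.e.\ outside $B$ and outside a compact subset of $D$, then $w\in\mathcal T(D)$ and $\E(v,w)\le0$.
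\item Suppose that $\vartheta\le0$ outside $B$ and $\psi\ge0$. If $0\le\eta\in C_c^\infty(B)$ and $\eta=1$ on $\{\psi>0\}$, then $\E(v,\Theta(v))\le\E(v,\eta)$ for all $\Theta\in\mathscr S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $w$ is bounded and $|D^sw|\le|D^sv|+|D^s\phi|$ on $D^2$, so $w\in\mathcal T(D)$. Let $z=v-w$, and let $D'\Subset D$ be an open neighborhood of the support of $w$. On $(D')^2$ we have $z=v\wedge\phi$ and hence $G(D^sz)\le G(D^sv)+G(D^s\phi)$. On the rest of $U^2$, either $D^sz=D^sv$ or $|x-y|$ is bounded away from zero. Thus $z\in\mathcal A$ and $z\ge\psi$, and \eqref{eq-VI} applies.

(ii) For small $\varepsilon>0$, the map $t\mapsto t-\varepsilon\Theta(t)$ is non-decreasing, is $1$-Lipschitz, and fixes $(-\infty,0]$. Hence $z=v-\varepsilon\Theta(v)$ belongs to $\mathcal A$ and $z\ge0$ in $B$. On $\{\psi>0\}$ we have $z+\varepsilon\eta\ge v\ge\psi$. Apply \eqref{eq-VI} with $\zeta=\varepsilon\eta$.
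\end{proof}

\subsection{Continuity}

\begin{theorem}\label{thm-cont}
If $\psi=\vartheta$ in $B$, then $v$ has a representative that is continuous in $U$ and equals $\vartheta$ in $U\setminus B$. It is a solution in the open set $\{x\in B:v(x)>\vartheta(x)\}$.
\end{theorem}

\begin{proof}
Let $x_0\in\overline B$ and $B^0=B_R(x_0)\Subset U$, with $B^0\subset B$ if $x_0\in B$. We repeat the induction in the proof of Theorem~\ref{thm-Holder} for $v$. We take $\omega_0$ so large that also $\essosc_{B^j}\vartheta\le\omega_j/4$ for all $j$. The tail estimate is unchanged, and it remains to produce $I_{j+1}$. Put $b=a_j+\omega_j/2$.

If $b<\sup_{B^j}\vartheta$, then $v\ge\vartheta\ge a_j+\omega_j/4\ge a_j+\varepsilon\omega_j$ a.e.\ in $B^j$, and we are done.

Let $b\ge\sup_{B^j}\vartheta$. If $\phi\le2\varepsilon\omega_j$, then $a_j+\omega_j-\phi\ge b\ge\vartheta$ in $B^j$. So $\tilde u=a_j+\omega_j-v$ satisfies \eqref{eq-H} at level $\varepsilon\omega_j$ by Lemma~\ref{lem-var}~(i). If $v\le b$ on at least half of $B^j$, we apply Lemma~\ref{lem-growth} to $\tilde u$. This is always the case when $x_0\in\partial B$, because $v=\vartheta\le b$ a.e.\ in $B^j\setminus B$. Otherwise $B^j\subset B$, and we apply Lemma~\ref{lem-growth} to the supersolution $v-a_j$.

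Thus $\essosc_{B_r(x_0)}v\to0$ as $r\to0$ for every $x_0\in\overline B$. The same is trivially true in $U\setminus\overline B$, so $v_*$ is the required representative. The last assertion follows from \eqref{eq-VI} with $z=v$ and small $\zeta$ of either sign.
\end{proof}

\section{Properties of supersolutions}\label{sec-super}

\subsection{Lower semicontinuity}

\begin{theorem}\label{thm-lsc}
If $u$ is a supersolution in $\Omega$, then $u_*>-\infty$ everywhere in $\Omega$ and $u=u_*$ a.e.\ in $\Omega$.
\end{theorem}

\begin{lemma}\label{lem-small}
Let $\varepsilon,\rho>0$, and let $0\le h\in L^g_s(\Rn)$ vanish in $B_\rho(x_0)$. There is $r_*\in(0,\rho)$ such that every supersolution $u$ in $B_\rho(x_0)$ with $u\ge-\varepsilon-h$ a.e.\ in $\Rn$ and $u_*(x_0)\le0$ satisfies
\begin{equation*}
|\{u>C\varepsilon\}\cap B_r(x_0)|\le|B_r|/2\quad\text{for all }r<r_*.
\end{equation*}
Here $C$ depends only on $n,s,p,\Lambda$.
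\end{lemma}

\begin{proof}
For $r<\rho$ we have $\Tail(8h;x_0,r)\le(r/\rho)^s\,\Tail(8h;x_0,\rho)$, which is at most $\varepsilon$ if $r$ is small. Then $u+\varepsilon$ is admissible at level $2\varepsilon$ in $B_r(x_0)$, with $\tau=1/2$, and $\essinf_{B_{r/2}(x_0)}(u+\varepsilon)\le\varepsilon$. Apply Lemma~\ref{lem-growth} with $\delta=1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-lsc}]
The first assertion is Theorem~\ref{thm-bdd} for $-u$. Let $x_0$ be a Lebesgue point of $u$, so that $u_*(x_0)\le u(x_0)<\infty$. After adding a constant, $u_*(x_0)=0$. Given $\varepsilon>0$, choose $\rho$ with $u\ge-\varepsilon$ a.e.\ in $B_\rho(x_0)$. Lemma~\ref{lem-small} with $h=u_-\mathbf 1_{B_\rho(x_0)^c}$ gives $u(x_0)\le C\varepsilon$. Hence $u(x_0)=0$.
\end{proof}

\subsection{Comparison principle}

\begin{lemma}\label{lem-comp}
Let $u,v$ be a.e.\ finite, and let $w=(v-u)_+$ vanish a.e.\ outside a bounded set. If $\E(v,w)\le0\le\E(u,w)$ with absolutely convergent integrals, then $w=0$ a.e.
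\end{lemma}

\begin{proof}
The function $(g(D^sv)-g(D^su))D^sw$ is nonnegative and has nonpositive integral, so it vanishes a.e. Since $g$ is strictly increasing, it is positive when $w(x)>0=w(y)$.
\end{proof}

\subsection{Convergence results}

\begin{lemma}\label{lem-conv}
Let $v_j$ be supersolutions in a ball $B$ with $h\le v_j\le L$ a.e.\ in $\Rn$, where $L\in\R$ and $h\in L^g_s(\Rn)$ is bounded in $B$. If $v_j\to u$ a.e.\ in $\Rn$, then $u$ is a supersolution in $B$.
\end{lemma}

\begin{proof}
We may assume that $B=B_1$ and $h\ge0$ in $B$. Fix $\tau\in(0,1)$ and $t>\max\{L,\Tail(\kappa h_-;0,1)\}$. In Lemma~\ref{lem-Cacc2} for $v_j$ we have $w_0=2t-v_j$ on $B_\tau$. So the functions $e_j=g(D^sv_j)D^sv_j$ are bounded in $L^1(B_\tau^2,\nu)$. By Fatou's lemma, $e=g(D^su)D^su$ is integrable on $B_\tau^2$, and hence $u\in\W(B)$.

Let $0\le\varphi\in C_c^\infty(B_\tau)$ and $X_j=|(g(D^sv_j)-g(D^su))D^s\varphi|$. By \eqref{eq-young},
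\begin{equation*}
\big(X_j-\varepsilon(e_j+e)\big)_+\le2g(D^s\varphi/\varepsilon)D^s\varphi\in L^1(\nu).
\end{equation*}
Dominated convergence shows that $\limsup_j\iint_{B_\tau^2}X_j\dd\nu$ is at most a fixed multiple of $\varepsilon$, so it is zero. Outside $B_\tau^2$, the bounds $h\le v_j\le L$ provide an integrable majorant for $X_j$. Thus $\E(u,\varphi)=\lim\E(v_j,\varphi)\ge0$.
\end{proof}

\section{Properties of superharmonic functions}\label{sec-sh}

\subsection{Relation between supersolutions and superharmonic functions}

\begin{theorem}\label{thm-relation}
Assume only \eqref{eq-p}.
\begin{enumerate}[(i)]
\item If $u$ is a supersolution in $\Omega$ and $u=u_*$ everywhere in $\Omega$, then $u$ is superharmonic in $\Omega$.
\item If $u$ is superharmonic in $\Omega$, and is locally bounded from above in $\Omega$ or belongs to $\W(\Omega)$, then $u$ is a supersolution in $\Omega$.
\item A measurable, a.e.\ finite function $u$ is superharmonic in $\Omega$ if and only if $u=u_*$ everywhere in $\Omega$ and $u\wedge L$ is a supersolution in $\Omega$ for every $L\in\R$.
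\end{enumerate}
\end{theorem}

By Theorem~\ref{thm-lsc} and (i), every supersolution has a superharmonic representative.

\begin{proof}[Proof of Theorem~\ref{thm-relation} (i)]
The function $u=u_*$ is lower semicontinuous, and $u>-\infty$ in $\Omega$ by Theorem~\ref{thm-lsc}. Let $D$ and $v$ be as in Definition~\ref{def-sh}, and let $\varepsilon>0$. The set $\{x\in\overline D:v(x)-\varepsilon\ge u(x)\}$ is a compact subset of $D$, so $(v-\varepsilon-u)_+\in\mathcal T(D)$. Lemmas~\ref{lem-test} and~\ref{lem-comp} give $u\ge v-\varepsilon$ a.e.\ in $D$. Since $u=u_*$ and $v$ is continuous, this holds everywhere in $D$. Let $\varepsilon\to0$.
\end{proof}

\begin{lemma}\label{lem-bounded}
If $u$ is superharmonic in $\Omega$ and $u\le L$ in $\Rn$, then $u$ is a supersolution in $\Omega$ and $u=u_*$ everywhere in $\Omega$.
\end{lemma}

\begin{proof}
Let $B\Subset U\Subset\Omega$ be balls centered at $x_0$. Define
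\begin{equation*}
\vartheta_j(x)=\min_{y\in\overline U}\big(u(y)+j|x-y|\big)\ \text{ for }x\in U,\qquad\vartheta_j=u\ \text{ outside }U.
\end{equation*}
In $U$ these functions are Lipschitz, satisfy $\min_{\overline U}u\le\vartheta_j\le u$, and increase to $u$. Let $v_j$ be the continuous function given by Theorem~\ref{thm-cont} for $\vartheta_j$. It is a solution in $D_j=\{x\in B:v_j(x)>\vartheta_j(x)\}$ and is bounded from above. Also $v_j=\vartheta_j\le u$ on $\partial D_j$ and a.e.\ outside $D_j$. Definition~\ref{def-sh} yields $\vartheta_j\le v_j\le u$ in $U$, so $v_j\to u$. By Lemma~\ref{lem-conv}, $u$ is a supersolution in $B$. Since $u$ is locally bounded, a covering argument and a partition of unity show that it is a supersolution in $\Omega$.

Lower semicontinuity gives $u\le u_*$. For the converse assume $u(x_0)=0$, let $\varepsilon>0$, and choose $U$ so that $u\ge-\varepsilon$ on $\overline U$. Then $v_j\ge-\varepsilon-u_-\mathbf 1_{U^c}$ and $(v_j)_*(x_0)=v_j(x_0)\le0$. By Lemma~\ref{lem-small}, $|\{v_j>C\varepsilon\}\cap B_r(x_0)|\le|B_r|/2$ for all $r<r_*$, with $r_*$ independent of $j$. By Fatou's lemma the same is true for $u$. Hence $u_*(x_0)\le C\varepsilon$.
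\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-relation} (ii) and (iii)]
Let $u$ be superharmonic. Constants are superharmonic by (i), and the minimum of two superharmonic functions is superharmonic by definition. Lemma~\ref{lem-bounded}, applied to $u\wedge L$ for every $L$, proves the necessity in (iii). Conversely, if the conditions in (iii) hold, then each $u\wedge L$ is superharmonic by (i). The functions $v$ in Definition~\ref{def-sh} are bounded from above, so taking $L$ large shows that $u$ is superharmonic.

For (ii), let $0\le\varphi\in C_c^\infty(\Omega)$. As $L\to\infty$,
\begin{equation}\label{eq-mono}
\big(g(D^s(u\wedge L))D^s\varphi\big)_\pm\nearrow\big(g(D^su)D^s\varphi\big)_\pm .
\end{equation}
Since $\E(u\wedge L,\varphi)\ge0$, every superharmonic $u$ therefore satisfies
\begin{equation}\label{eq-pm}
\iint(g(D^su)D^s\varphi)_-\dd\nu\le\iint(g(D^su)D^s\varphi)_+\dd\nu.
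\end{equation}
If $u\in\W(\Omega)$, the right-hand side is finite by Lemma~\ref{lem-test}, so $u$ is a supersolution. If $u$ is locally bounded from above, then on each $D\Subset\Omega$ it coincides with some $u\wedge L$, so $u\in\W(\Omega)$.
\end{proof}

\subsection{Weak Harnack inequality}

For $a\ge0$ and $0<r<R$, set
\begin{equation*}
\Phi_R(r;a)=\int_r^R\rho^sg^{-1}\left(\Big(\frac R\rho\Big)^{n-s}g\Big(\frac a{R^s}\Big)\right)\frac{\mathrm d\rho}\rho.
\end{equation*}
This is the truncated Wolff potential of a point mass of size $R^{n-s}g(a/R^s)$, evaluated at distance $r$.

\begin{theorem}\label{thm-WHI}
Let $\tau\in(0,1)$ and $\kappa=4/(1-\tau)$. Let $u$ be a supersolution or a superharmonic function in $B_R=B_R(x_0)$, with $u\ge0$ a.e.\ in $B_R$. Put
\begin{equation*}
m=\essinf_{B_{\tau R}}u+\Tail(\kappa u_-;x_0,R).
\end{equation*}
There is $C=C(n,s,p,\Lambda,\tau)$ such that
\begin{equation}\label{eq-WHI}
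|\{u>C\Phi_R(r;Cm)\}\cap B_{\tau R}|\le|B_r|\quad\text{for all }0<r\le R/2.
\end{equation}
In particular, if $sp<n$, then for all $\lambda>0$,
\begin{equation}\label{eq-endpoint}
\left|\left\{g\Big(\frac u{CR^s}\Big)>\lambda g\Big(\frac{Cm}{R^s}\Big)\right\}\cap B_{\tau R}\right|\le C\lambda^{-n/(n-sp)}|B_R|.
\end{equation}
\end{theorem}

If $G$ is doubling, integrating \eqref{eq-endpoint} in $\lambda$ gives \cite[Theorem~3.2]{KL}. When $sp\ge n$, one first decreases $p$.

The difficulty is to control the flux of $u$ at a single scale, since a covering argument would put unbounded factors inside $g$. We therefore replace $u$ by a minorant that vanishes near $\partial B_R$. For this minorant the flux can be absorbed in one step.

\begin{lemma}\label{lem-reduce}
Let $u$ be superharmonic and nonnegative in $B_1$. Let $m$ be as in Theorem~\ref{thm-WHI} and let $t>m$. Then
\begin{equation}\label{eq-meas}
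|\{u>H(\delta)t\}\cap B_1|\le|B_\delta|\quad\text{for all }\delta\in(0,1).
\end{equation}
Moreover, for each $L>0$ there is a function $v$ with $0\le v\le u$ a.e.\ in $B_1$, $v=u\wedge L$ a.e.\ in $B_\tau$, and $\M(v;B_1)\le g(Ct)$. Finally,
\begin{equation}\label{eq-mass}
\E(u\wedge L,\zeta)\le g(Ct)\quad\text{for all }\zeta\in C_c^\infty(B_\tau)\text{ with }0\le\zeta\le1.
\end{equation}
The constant $C$ does not depend on $L$.
\end{lemma}

\begin{proof}
The supersolution $u_L=u\wedge L$ is admissible at level $t$, and $\essinf_{B_\tau}u_L<t$. Lemma~\ref{lem-growth} with $L\to\infty$ gives \eqref{eq-meas}.

Let $\eta$ be the cut-off function of Lemma~\ref{lem-Cacc2}. Let $v$ be given by Theorem~\ref{thm-obstacle} with
\begin{equation*}
B=B_{\tau'},\qquad U=B_1,\qquad\vartheta=L\eta-u_-,\qquad\psi=u_L\mathbf 1_{B_\tau}.
\end{equation*}
The function $w=(v-u_L)_+$ vanishes outside $B$. By Lemma~\ref{lem-var}~(i) and Lemma~\ref{lem-test}, $\E(v,w)\le0\le\E(u_L,w)$. So $v\le u_L$ a.e.\ in $\Rn$ by Lemma~\ref{lem-comp}, and hence $v=u_L$ a.e.\ in $B_\tau$.

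Put $N=\E(v,\eta)+g(t)$, a finite positive number. The integrand of $\E(v,\Theta(v))$ is nonnegative, so Lemma~\ref{lem-var}~(ii) gives $\M(v;B_1)\le N$. On the other hand, splitting $\E(v,\eta)$ into $B_1^2$ and its complement, and using \eqref{eq-far} and \eqref{eq-kappa}, we find
\begin{equation*}
N\le C\F(v;B_1)+C\int_{B_1}g(\kappa v)\dd x+Cg(t).
\end{equation*}
Let $\delta\le1/2$ satisfy $C_1\delta^s\kappa\le1$. Since $v\le u$, \eqref{eq-meas} allows us to apply Lemma~\ref{lem-level} with $\ell=H(\delta)t$. This yields
\begin{equation*}
N\le C\delta^sN+Cg(\delta^{-s}H(\delta)t),
\end{equation*}
with $C$ independent of $\delta$. Choosing $\delta$ with $C\delta^s\le1/2$, we obtain $N\le g(Ct)$.

Let $\zeta$ be as in \eqref{eq-mass}. Since $u_L=v$ in $B_\tau$ and $u_L\ge v$ elsewhere, $g(D^su_L)D^s\zeta\le g(D^sv)D^s\zeta$ a.e. Since $v$ is a supersolution in $B$ and $\eta-\zeta\ge0$, it follows that $\E(u_L,\zeta)\le\E(v,\zeta)\le\E(v,\eta)\le N$.
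\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-WHI}]
We may assume that $u$ is superharmonic and $B_R=B_1$. Let $t>m$. Apply Lemma~\ref{lem-level} to the function $v$ of Lemma~\ref{lem-reduce}, with $N=g(Ct)$, $\delta=1/2$ and $\ell=H(1/2)t$. The levels $\ell_j$ do not depend on $L$, so letting $L\to\infty$ gives $|\{u>\ell_j\}\cap B_\tau|\le|B_{\rho_j}|$.

Given $r\le1/2$, let $j$ be the least index with $\rho_j\le r$. For $i<j$ we have $(\rho_i,2\rho_i)\subset(r,1)$, and \eqref{eq-growth} gives
\begin{equation*}
(4\rho_i)^s\lambda_i\le C\int_{\rho_i}^{2\rho_i}\rho^sg^{-1}(N\rho^{s-n})\frac{\mathrm d\rho}\rho.
\end{equation*}
Also $\ell\le C\Phi_1(1/2;Ct)$. Hence $\ell_j\le C\Phi_1(r;Ct)$. Letting $t\searrow m$ proves \eqref{eq-WHI}.

For \eqref{eq-endpoint} we may assume that $\lambda=r^{sp-n}$ with $r\le1/2$, since for smaller $\lambda$ the estimate is trivial. Put $N=g(Cm)$. We distinguish the cases $\rho^{s-n}\le\lambda$ and $\rho^{s-n}>\lambda$, and use \eqref{eq-growth} in the second. This gives
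\begin{equation*}
\rho^sg^{-1}(N\rho^{s-n})\le\left(\rho^s+C(r/\rho)^{\frac{n-sp}{p-1}}\right)g^{-1}(\lambda N).
\end{equation*}
Thus $\Phi_1(r;Cm)\le Cg^{-1}(\lambda N)$, and \eqref{eq-endpoint} follows from \eqref{eq-WHI}.
\end{proof}

\subsection{Wolff potential estimates}

For a measure $\mu\ge0$, the Wolff potential is
\begin{equation*}
\mathbf W^\mu(x_0,R)=\int_0^R\rho^sg^{-1}\left(\frac{\mu(B_\rho(x_0))}{\rho^{n-s}}\right)\frac{\mathrm d\rho}\rho.
\end{equation*}

\begin{theorem}\label{thm-Wolff}
Let $u$ be superharmonic in $\Omega$. There is a Radon measure $\mu\ge0$ on $\Omega$ such that, for all $\varphi\in C_c^\infty(\Omega)$, the integral $\E(u,\varphi)$ converges absolutely and equals $\int\varphi\dd\mu$. If $u\ge0$ in $B_R=B_R(x_0)\subset\Omega$, then
\begin{align}
\mathbf W^\mu(x_0,R/2)&\le C\big(u(x_0)+\Tail(16u_-;x_0,R)\big),\label{eq-lower}\\
u(x_0)&\le C\Big(\inf_{B_{R/2}}u+\mathbf W^\mu(x_0,R)+\Tail(8u_-;x_0,R)\Big).\label{eq-upper}
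\end{align}
\end{theorem}

This extends the two pointwise estimates of \cite{KLL}. The upper bound is stated there with the tail of $u$, whereas only the tail of $u_-$ enters \eqref{eq-upper}.

\begin{proof}
Suppose first that $u\ge0$ in $B_1\subset\Omega$. Take $\tau=1/2$, and let $t>m$ with $m$ as in Theorem~\ref{thm-WHI}. Apply \eqref{eq-flux} to the function $v$ of Lemma~\ref{lem-reduce}, with a small fixed $\delta$ and $\ell=H(\delta)t$. Letting $L\to\infty$, we obtain
\begin{equation}\label{eq-uflux}
\F(u;B_{1/2})+\int_{B_{1/2}}g(128u)\dd x\le g(Ct).
\end{equation}
Let $0\le\varphi\in C_c^\infty(B_{3/8})$. On $B_{1/2}^2$ we bound $|g(D^su)D^s\varphi|$ by means of the flux. On $B_{3/8}\times B_{1/2}^c$ we have $g(D^su)\le g(16u(x))+g(8u_-(y)/|y|^s)$. Together with \eqref{eq-uflux} and \eqref{eq-pm}, this gives
\begin{equation}\label{eq-abs}
\iint|g(D^su)D^s\varphi|\dd\nu\le C\|\varphi\|_{C^1}\,g(Ct).
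\end{equation}
A superharmonic function is locally bounded from below. So after adding constants, scaling, and using a partition of unity, \eqref{eq-abs} shows that $\E(u,\varphi)$ converges absolutely for every $\varphi\in C_c^\infty(\Omega)$. By \eqref{eq-mono}, $\E(u\wedge L,\varphi)\to\E(u,\varphi)$. Hence $\E(u,\cdot)$ is a nonnegative distribution, that is, a Radon measure $\mu$. Moreover, \eqref{eq-mass} gives
\begin{equation}\label{eq-mu}
\mu(B_{1/2})\le g(Cm).
\end{equation}

We next prove \eqref{eq-lower}. Let $m_j=\essinf_{B^j}u$. By Theorem~\ref{thm-relation}~(iii), $0\le m_j\nearrow u(x_0)$. The scaled form of \eqref{eq-mu}, applied to $u-m_j$ in $B^j$, reads
\begin{equation*}
r_j^{s-n}\mu(B^{j+1})\le g(Ce_j/r_j^s),\qquad e_j=m_{j+1}-m_j+\Tail(8(u-m_j)_-;x_0,r_j).
\end{equation*}
Hence $\mathbf W^\mu(x_0,R/2)\le C\sum_je_j$. By Lemma~\ref{lem-tail},
\begin{equation*}
e_j\le m_{j+1}-m_j+C\sum_{i=1}^j2^{-si}(m_j-m_{j-i})+C2^{-sj}\big(u(x_0)+\Tail(16u_-;x_0,R)\big).
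\end{equation*}
Since $\sum_{j\ge i}(m_j-m_{j-i})\le i\,u(x_0)$ for each $i$, summation over $j$ gives \eqref{eq-lower}.

For \eqref{eq-upper} let $B_R=B_1$ and $t>m$. We shall apply Lemma~\ref{lem-iter} in $B_{1/16}$. Its first hypothesis follows from Lemma~\ref{lem-Cacc1} for $u\wedge L$ as $L\to\infty$. Indeed, Fatou's lemma applies on the left of \eqref{eq-Cacc1}, truncation does not increase the double integral on the right, and $\E(u\wedge L,\eta)\to\int\eta\dd\mu$.

Let $\ell=H(\delta_0/32)t$ and $f=(u-\ell)_+$. By \eqref{eq-meas} and \eqref{eq-uflux}, condition \eqref{eq-U1} holds in $B_{1/16}$ with $N=g(Ct)$. In \eqref{eq-U2}, the part of the integral over $B_{1/2}\setminus B_{1/16}$ is controlled by \eqref{eq-uflux}, because $|x-y|\ge1/64$ there. For the remaining part it suffices to show that
\begin{equation}\label{eq-postail}
\int_{B_{1/2}^c}g\left(\frac{f(x)}{(|x|-1/16)^s}\right)\frac{\mathrm dx}{|x|^{n+s}}\le g(Ct).
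\end{equation}
Fix $0\le\varphi\in C_c^\infty(B_{3/8})$ with $\varphi=1$ on $B_{1/4}$. For $|x|\ge1/2$, the ball $B_{1/16}(x/(8|x|))$ lies in $B_{1/4}$, and its points $z$ satisfy $|x-z|\le|x|-1/16$. By \eqref{eq-meas}, $u(z)\le\ell$ on at least half of this ball. For such $z$,
\begin{equation*}
|g(D^su)D^s\varphi|(x,z)\ge g\left(\frac{f(x)}{(|x|-1/16)^s}\right)\frac1{|x|^s}.
\end{equation*}
So \eqref{eq-postail} follows from \eqref{eq-abs}.

Lemma~\ref{lem-iter} now shows that $u(0)=u_*(0)\le\bar\ell\le Ct+C\mathbf W^\mu(0,1)$. Letting $t\searrow m$, and noting that $\inf_{B_{1/2}}u=\essinf_{B_{1/2}}u$ because $u=u_*$, we obtain \eqref{eq-upper}.
\end{proof}

\begin{corollary}[Harnack inequality]\label{cor-Harnack}
If $u$ is a solution in $B_R=B_R(x_0)$ and $u\ge0$ a.e.\ in $B_R$, then
\begin{equation*}
\esssup_{B_{R/8}}u\le C\Big(\essinf_{B_{R/8}}u+\Tail(16u_-;x_0,R)\Big).
\end{equation*}
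\end{corollary}

\begin{proof}
For $y\in B_{R/8}$, apply \eqref{eq-upper} with $\mu=0$ to the superharmonic representative of $u$ in $B_{R/2}(y)$. Note that $B_{R/8}\subset B_{R/4}(y)$, and that $|x-y|\ge|x-x_0|/2$ for $x\notin B_R$.
\end{proof}

\subsection{Optimality}

The final theorem shows that neither the conclusion nor the hypothesis of Theorem~\ref{thm-WHI} can be improved.

\begin{theorem}\label{thm-optimal}
Fix any admissible kernel $k$.
\begin{enumerate}[(i)]
\item Assume \eqref{eq-p}. For all $r\in(0,1/8]$ and $\lambda>0$ there is a supersolution $v$ in $B_1$, nonnegative in $\Rn$, such that $m=\essinf_{B_{1/2}}v>0$ and
\begin{equation*}
v=\lambda\ge c\,\Phi_1(r;m/3)\quad\text{a.e.\ in }B_r.
\end{equation*}
\item Let $g$ be only odd, continuous and strictly increasing. Suppose that for each $r\in(0,1/8]$ there is $C_r$ such that
\begin{equation*}
\Big|\Big\{u>C_r\essinf_{B_{1/2}}u\Big\}\cap B_{1/2}\Big|<|B_r|
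\end{equation*}
for every supersolution $u$ in $B_1$ that is nonnegative in $\Rn$. Then \eqref{eq-p} holds for some $p>1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Note that \eqref{eq-p} was not used in Lemmas~\ref{lem-L1}, \ref{lem-test} and~\ref{lem-var}, nor in Theorem~\ref{thm-obstacle}. Take $\eta\in C_c^\infty(B_{2r})$ with $0\le\eta\le1$, $\eta=1$ on $B_r$ and $|\nabla\eta|\le C/r$. Let $v$ be given by Theorem~\ref{thm-obstacle} with $B=B_1$, $U=B_2$, $\vartheta=\lambda\eta$ and $\psi=\lambda\mathbf 1_{B_r}$. Then $0\le v\le\lambda$, and $v=\lambda$ a.e.\ in $B_r$. We have $m>0$, by Theorem~\ref{thm-WHI} in case (i), and because $\lambda\le C_rm$ in case (ii).

Put $N=\E(v,\eta)$. Apply Lemma~\ref{lem-var}~(ii) with $\Theta(t)=\min\{t_+/m,1\}$, keeping only the pairs in $B_{1/2}\times(B_2\setminus B_1)$. Apply it again with $\Theta(t)=\min\{t_+/\lambda,1\}$. This gives
\begin{equation}\label{eq-N}
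c\,g(m/3)\le N\qquad\text{and}\qquad\E(v,v)\le\lambda N.
\end{equation}

(i) The measure $\mu$ associated with $v$ satisfies $\mu(B_{2r})\ge N$. By \eqref{eq-lower}, \eqref{eq-N} and \eqref{eq-growth},
\begin{equation*}
\lambda\ge c\int_{2r}^{1/2}\rho^sg^{-1}\big(\rho^{s-n}g(m/3)\big)\frac{\mathrm d\rho}\rho\ge c\,\Phi_1(r;m/3).
\end{equation*}
In the last step we used that the integrand has comparable values at $\rho$ and $2\rho$.

(ii) We have $|D^s\eta|\le Cr^{-s}$ and $\iint|D^s\eta|\dd\nu\le Cr^{n-s}$, with $C=C(n,s,\Lambda)$. By \eqref{eq-young} and \eqref{eq-N},
\begin{equation*}
\lambda N=\E(v,\lambda\eta)\le\tfrac12\lambda N+C\lambda r^{n-s}g(C\lambda r^{-s}).
\end{equation*}
Hence $g(\lambda/(3C_r))\le g(m/3)\le Cr^{n-s}g(C\lambda r^{-s})$. Fix $r$ with $Cr^{n-s}\le1/2$. Since $\lambda$ is arbitrary, there is $K>1$ with $2g(t/K)\le g(t)$ for all $t>0$. Therefore
\begin{equation*}
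G(t)\le\frac tKg\Big(\frac tK\Big)+\Big(t-\frac tK\Big)g(t)\le\Big(1-\frac1{2K}\Big)tg(t),
\end{equation*}
which is \eqref{eq-p} with $p=2K/(2K-1)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACCZ} A.~Alberico, I.~Chlebicka, A.~Cianchi, and A.~Zatorska-Goldstein, \emph{Fully anisotropic elliptic problems with minimally integrable data}, arXiv:1903.00751.

\bibitem{BG89} L.~Boccardo and T.~Gallou\"et, \emph{Non-linear elliptic and parabolic equations involving measure data}, J. Funct. Anal. 87 (1989).

\bibitem{BCM} M.~Borowski, I.~Chlebicka, and B.~Miasojedow, \emph{Boundedness of Wolff-type potentials and applications to PDEs}, arXiv:2209.05618.

\bibitem{BKO23} S.-S.~Byun, H.~Kim, and J.~Ok, \emph{Local H\"older continuity for fractional nonlocal equations with general growth}, Math. Ann. 387 (2023).

\bibitem{CCV11} L.~Caffarelli, C.~H.~Chan, and A.~Vasseur, \emph{Regularity theory for parabolic nonlinear integral operators}, J. Amer. Math. Soc. 24 (2011).

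\bibitem{CKW22} J.~Chaker, M.~Kim, and M.~Weidner, \emph{Regularity for nonlocal problems with non-standard growth}, Calc. Var. Partial Differential Equations 61 (2022).

\bibitem{CKW23} J.~Chaker, M.~Kim, and M.~Weidner, \emph{Harnack inequality for nonlocal problems with non-standard growth}, Math. Ann. 386 (2023).

\bibitem{CKLZ26} I.~Chlebicka, M.~Kim, Y.~Li, and C.~Zhang, \emph{Orlicz potential theory: balayage, Riesz measures, and very weak solutions}, arXiv:2606.29912.

\bibitem{Coz17} M.~Cozzi, \emph{Regularity results and Harnack inequalities for minimizers and solutions of nonlocal problems: a unified approach via fractional De Giorgi classes}, J. Funct. Anal. 272 (2017).

\bibitem{DCKP14} A.~Di Castro, T.~Kuusi, and G.~Palatucci, \emph{Nonlocal Harnack inequalities}, J. Funct. Anal. 267 (2014).

\bibitem{FZ} Y.~Fang and C.~Zhang, \emph{Harnack inequality for the nonlocal equations with general growth}, arXiv:2201.09495.

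\bibitem{Gos82} J.-P.~Gossez, \emph{Some approximation properties in Orlicz--Sobolev spaces}, Studia Math. 74 (1982).

\bibitem{HKM06} J.~Heinonen, T.~Kilpel\"ainen, and O.~Martio, \emph{Nonlinear potential theory of degenerate elliptic equations}, Dover, 2006.

\bibitem{KM94} T.~Kilpel\"ainen and J.~Mal\'y, \emph{The Wiener test and potential estimates for quasilinear elliptic equations}, Acta Math. 172 (1994).

\bibitem{KLL} M.~Kim, K.-A.~Lee, and S.-C.~Lee, \emph{Wolff potential estimates and Wiener criterion for nonlocal equations with Orlicz growth}, arXiv:2312.16411.

\bibitem{KL} M.~Kim and S.-C.~Lee, \emph{Supersolutions and superharmonic functions for nonlocal operators with Orlicz growth}, arXiv:2311.01246.

\bibitem{KKP17} J.~Korvenp\"a\"a, T.~Kuusi, and G.~Palatucci, \emph{Fractional superharmonic functions and the Perron method for nonlinear integro-differential equations}, Math. Ann. 369 (2017).

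\bibitem{KMS15} T.~Kuusi, G.~Mingione, and Y.~Sire, \emph{Nonlocal equations with measure data}, Comm. Math. Phys. 337 (2015).

\bibitem{LT26} L.~Liu and P.~Tian, \emph{Sharp endpoint weak Harnack inequality for nonlocal equations with nearly critical kernels}, arXiv:2611.40284.

\bibitem{SV} A.~Salort and H.~Vivas, \emph{Fractional eigenvalues in Orlicz spaces with no $\Delta_2$ condition}, arXiv:2005.01847.

\bibitem{Sch26} L.~Schleef, \emph{H\"older regularity for nonlocal equations governed by measures and non-standard growth}, arXiv:2608.28336.

\end{thebibliography}

\end{document}
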